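\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Msq}{|\mathcal M|^2}
\newcommand{\vt}{\vartheta}

\title{Jet shape observables from hard--soft rescattering to all orders in
opacity, with and without medium recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Event generators indicate that rescattering of jet constituents on thermal
particles broadens the periphery of jets in heavy ion collisions. We solve the
angular part of this problem in the linear Boltzmann description with massless
particles. For every scale-invariant cross section, the angles of all outgoing
particles, recoils included, are exactly jointly Gaussian once the longitudinal
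history of the cascade is given. For elastic scattering at energies well above a
constant temperature $T$, only the final energies $\omega_i$ matter. The
covariance of the angles is then $4T(\delta_{ij}/\omega_i-1/E)$, where $E$ is
the initial energy, for any number of collisions and any angular dependence of
the cross section. Flow replaces $T$ by a Doppler-shifted value. The
differential jet shape $\rho(r)$ and the mean angularity $g$ are therefore fixed
by the fragmentation function and the temperature. For cross sections that are
not scale invariant we prove sharp two-sided bounds. We also obtain the size of
the peripheral excess with recoil ON, and a necessary and sufficient condition
for an excess of energy flow to be possible with recoil OFF. In the latter mode
$\rho(r)$ and $g$ obey ceilings that do not depend on the opacity. All results
are analytic.
\end{abstract}

\section{Introduction}

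A jet produced in a heavy ion collision crosses a quark--gluon plasma and then a
gas of hadrons. In both stages its constituents collide with thermal particles,
lose energy and change direction. The internal structure of the jet records
these collisions. In Pb--Pb collisions, the differential jet shape $\rho(r)$ is
depleted at intermediate distances from the axis and enhanced at the periphery
\cite{cms}, while the angularity $g$ of small-radius jets points to a narrower
core \cite{alice}.

Saha et al.\ \cite{saha} studied both observables for jets of 20--40 GeV/$c$
with JEWEL \cite{jewel} and EPOS-3 \cite{epos}. With recoil OFF, JEWEL gave no
peripheral excess. EPOS-3 gave one for $r\gtrsim0.2$, which they attributed to
secondary hard--soft interactions, namely recombination and hadronic
rescattering. Their conclusion is qualitative. It leaves open how much
broadening rescattering produces, at which angles, and how this depends on the
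cross sections in the generator.

Other simulations show the importance of recoiling partons
\cite{kez,lbt,martini,kang} and of hadronic rescattering \cite{dorau,roch}. The
joint distribution in energy and angle has been computed numerically in QCD
kinetic theory \cite{mss}. Analytic and semi-analytic treatments cover
parametric estimates of the angular scales \cite{kw}, the radiative cascade
without recoils \cite{bfm}, the hydrodynamic wake \cite{wake}, angular moments
of the response to an eikonal source \cite{kmsw}, and the distribution of
collisional energy loss \cite{jp}. We know of no solution for the joint angular
distribution of a jet constituent and its recoils at arbitrary opacity.

The closest precedent concerns gamma rays. Foldy related the mean square angle
of a multiply Compton-scattered photon to its energy, and Foldy and Osborn
showed that the angular distribution at fixed energy becomes Gaussian in a thick
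absorber \cite{foldy}. We find that for a thermal massless target the Gaussian
holds at every thickness, and for all outgoing particles together. For a single
particle and small energy loss, our formula reduces to the Einstein relation
between drag and diffusion \cite{mt}.

The proof combines two known ideas. One is the description of two-body phase
space by a rotation of spinors \cite{spinor}. The other is Kac's model of
collisions as rotations, in the version with a Gaussian thermostat \cite{kac}.
A related exact result is the spectrum of the linearized collision operator of
$\phi^4$ theory, found by Denicol and Noronha \cite{dn}.

This work has two aims: (a) to determine the contribution of elastic hard--soft
rescattering to $\rho(r)$ and $g$ to all orders in opacity, with control of the
dependence on the cross section, and (b) to establish what the recoil OFF mode
can and cannot produce. Section 2 defines the models. Section 3 introduces the
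observables and the method. Section 4 contains the results, their proofs and a
discussion of their range of validity.

\section{Rescattering models: recoil ON and recoil OFF}

All particles are massless, and the jet axis is the 3-axis. We write
\[
p^\pm=\tfrac12(p^0\pm p^3),\qquad p_\perp=p^1+ip^2,\qquad
\omega=p^+,\qquad \vt=p_\perp/p^+,\qquad \tau=\tfrac12(x^0+x^3).
\]
At polar angle $\theta$ one has $\omega=p^0\cos^2(\theta/2)$ and
$|\vt|=2\tan(\theta/2)$. For $\theta\le0.3$ these differ from the energy and the
angle by less than 2.3\% and 0.8\%, and we call them by those names.

The medium is a Boltzmann gas with distribution $f(k)=A\,e^{-k\cdot u/T}$. As is
usual for a jet moving close to the light cone, $A$, $T$ and the flow velocity
$u$ depend only on $\tau$, and the medium occupies $0<\tau<L$. The temperature
relevant to the jet will turn out to be
\begin{equation}
\Theta=T\,(u^0-u^3).
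\end{equation}
We denote its extreme values along the path by $\Theta_{\min}$ and
$\Theta_{\max}$.

The constituents that enter the medium are called \emph{primaries}. They evolve
independently. A particle of momentum $p$ scatters elastically with the
Boltzmann rate per unit $\tau$
\begin{equation}
d\Gamma=\frac{1}{32\pi p^+}\,\frac{d^3k}{(2\pi)^3k^0}\,f(k)\,\Msq(s,z)\,
dz\,\frac{d\varphi}{2\pi},\qquad z=1+\frac ts\in(0,1),
\label{rate}
\end{equation}
where $\varphi$ is the azimuth in the centre-of-mass frame. The matrix element
may depend on the species and on $\tau$. We call the scattering \emph{scale
invariant} if $\Msq$ does not depend on $s$ at fixed $z$. This covers all
tree-level $2\to2$ processes of massless QCD at fixed coupling, with a cut on
the centre-of-mass angle. Debye screening and constant hadronic cross sections
break scale invariance and are treated in Section~\ref{general}.

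With \emph{recoil ON}, both outgoing particles are kept. The recoil may
rescatter, or it may stream freely as in JEWEL. With \emph{recoil OFF}, it is
discarded.

Where stated, we also allow collinear splittings $p\to zp+(1-z)p$, as in kinetic
theory \cite{amy}, at any rate that depends on $\tau$, $p^+$, $z$ and the
species. Energy loss without deflection is a splitting with one daughter
discarded.

Particles below an arbitrarily small threshold $\omega_0>0$ stop interacting,
and total rates are assumed bounded above it. The number of interactions then
has a finite mean. The holes left in the medium carry momenta of order $T$ and
are not counted as outgoing particles.

\section{Observables and analysis method}

Let $E_J$ be the total energy of the primaries. The energy flow, the
differential jet shape and the angularity are
\begin{equation}
\varepsilon(\vt)=\Big\langle\sum_i\omega_i\,\delta^2(\vt-\vt_i)\Big\rangle,\quad
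\rho(r)=\frac1{E_J}\Big\langle\sum_i\omega_i\,\delta(r-|\vt_i|)\Big\rangle,\quad
g=\frac1{E_J}\sum_i\omega_i|\vt_i| .
\label{obs}
\end{equation}
The sums run over the kept particles. These definitions use the initial axis and
energy of the jet. We return to reconstructed jets in Section~\ref{discussion}.

For one primary of energy $E$ and angle $\vt_0$, let $x_i=\omega_i/E$ and let
$D(x)=\av{\sum_i\delta(x-x_i)}$ be the fragmentation function. The mean
multiplicity is $\bar N=\int D\,dx$, and the mean retained energy fraction is
$S=\int xD\,dx$. We put
\begin{equation}
r_T^2=\frac{4\Theta}{E},\qquad v(x)=r_T^2\,\frac{1-x}{x},\qquad
G_v(\vt)=\frac{e^{-|\vt|^2/v}}{\pi v}.
\end{equation}
All complex Gaussian variables below are circularly symmetric about their means.

A massless momentum is represented by a spinor $\lambda=(a,b)\in\mathbb C^2$,
defined up to a phase, with
\[
p^+=|a|^2,\qquad p^-=|b|^2,\qquad p_\perp=2\bar ab,\qquad \vt=2b/a .
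\]
The spinor of the thermal particle is $\xi=(\alpha,\beta)$.

\begin{lemma}\label{rot}
The scattering process (\ref{rate}) is equivalent to the map
\begin{equation}
\lambda'=\sqrt z\,\lambda+\sqrt{1-z}\,\xi,\qquad
\lambda''=\sqrt{1-z}\,\lambda-\sqrt z\,\xi,
\label{map}
\end{equation}
applied at the rate
\begin{equation}
d\Gamma=\frac{A\,\Msq(s,z)}{64\pi^5|a|^2}\,
\exp\Big[-\frac{\Theta}{T^2}\Big|\alpha-\frac{\bar u_\perp\beta}{u^0-u^3}\Big|^2
-\frac{|\beta|^2}{\Theta}\Big]\,dz\,d^2\alpha\,d^2\beta ,
\label{rate2}
\end{equation}
where $s=4|a\beta-b\alpha|^2$.
\end{lemma}

\begin{proof}
The Hermitian matrix $\lambda\lambda^\dagger$ is linear in $p$, Lorentz
transformations act on $\lambda$ by $SL(2,\mathbb C)$, and
$s=2p\cdot k=4|\det(\lambda,\xi)|^2$. The map (\ref{map}) satisfies
$\lambda'\lambda'^\dagger+\lambda''\lambda''^\dagger
=\lambda\lambda^\dagger+\xi\xi^\dagger$, so it conserves four-momentum. It gives
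$-t=4|\det(\lambda,\lambda')|^2=(1-z)s$, as required.

In the centre-of-mass frame we may take $\lambda\propto(1,0)$ and
$\xi\propto(0,1)$. Replacing $\xi$ by $e^{i\varphi}\xi$ then rotates $p'$ by
$\varphi$ about the collision axis. The average over the azimuth is therefore an
average over the phase of $\xi$. Since
\[
\frac{d^3k}{k^0}=2\,dk^+dk^-\,d(\arg\beta-\arg\alpha),\qquad
d^2\alpha\,d^2\beta=\tfrac14\,dk^+dk^-\,d\arg\alpha\;d\arg\beta,
\]
the measure $(d^3k/k^0)\,d\varphi$ becomes $8\,d^2\alpha\,d^2\beta$. Finally,
\[
k\cdot u=(u^0-u^3)|\alpha|^2+(u^0+u^3)|\beta|^2
-2\,\mathrm{Re}(\bar u_\perp\bar\alpha\beta).
\]
Completing the square in $\alpha$ and using $u\cdot u=1$ gives (\ref{rate2}).
\end{proof}

A collinear splitting is the map (\ref{map}) with $\xi=0$. We use two versions
of the resulting process.

The \emph{exact cascade} is (\ref{map})--(\ref{rate2}) with scale-invariant
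scattering and with flow along the jet axis, $u_\perp=0$. It involves no
expansion in energies or angles.

The \emph{collinear cascade} is the leading term of (\ref{map})--(\ref{rate2})
when the angles are small and both outgoing energies are large compared with
$T$. The component $\alpha=O(\sqrt T)$ then drops out of $a'$, $a''$ and $s$,
and can be integrated over. We may take $a=\sqrt\omega$. The outgoing energies
are $z\omega$ and $(1-z)\omega$, the components $b$ still transform by
(\ref{map}), and
\begin{equation}
d\Gamma=\frac{AT^2}{64\pi^4\,\Theta\,\omega}\;
\Msq\big(4\omega|\beta|^2,z\big)\,e^{-|\beta|^2/\Theta}\,dz\,d^2\beta .
\label{rate3}
\end{equation}
In this version the flow and the matrix element are arbitrary.

The \emph{longitudinal history} $H$ of a cascade lists, for each interaction,
its time, its type, its participants, the value of $z$ and, in the exact
cascade, the value of $\alpha$. It omits the $\beta$'s. The history determines
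all the $a_i$, and hence all energies. The rules for discarding a particle or
letting it stream freely may depend on the history so far.

\begin{lemma}\label{lin}
Consider either cascade, started from one primary $(a_0,b_0)$, and condition on
a history with $n$ interactions. Then $\beta_1,\dots,\beta_n$ are independent.
For a splitting $\beta_k=0$. For a collision the density of $\beta_k$ is
proportional to $e^{-|\beta|^2/\Theta_k}\Msq$, where $\Theta_k$ is the value of
$\Theta$ at that collision. The $n+1$ final particles, including the discarded
ones, have
\begin{equation}
b_i=\sqrt{Z_i}\,b_0+\sum_{k=1}^nO_{ik}\beta_k,\qquad
\sum_{k=1}^nO_{ik}O_{jk}=\delta_{ij}-\sqrt{Z_iZ_j}.
\label{orth}
\end{equation}
Here the $O_{ik}$ are real and fixed by $H$, and $Z_i$ is the product of the
factors $z$ or $1-z$ along the ancestry of particle $i$.
\end{lemma}

\begin{proof}
In both cascades the rate of an interaction with given $z$, $\alpha$ and $\beta$
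does not involve the components $b$. The new components $a$ involve neither $b$
nor $\beta$. Thus $H$ evolves autonomously, with the rates integrated over
$\beta$. Each $\beta_k$ is drawn from a distribution fixed by the history up to
that interaction, and has no influence on the later history. This gives the
conditional independence and the stated densities.

Each interaction applies a real orthogonal $2\times2$ matrix to the $b$ of the
parent and a new variable $\beta_k$. By induction, the map from
$(b_0,\beta_1,\dots,\beta_n)$ to the final $b_i$ is an orthogonal matrix $O$ of
size $n+1$. Its first column is $O_{i0}=\sqrt{Z_i}$ by (\ref{map}).
Orthonormality of its rows gives (\ref{orth}).
\end{proof}

\section{Results and Discussions}

\subsection{The joint angular distribution}

\begin{theorem}\label{main}
Let the scattering be scale invariant, with recoil ON or OFF and any opacity.

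(i) In either cascade, with or without splittings, the angles of the descendants
of a primary are jointly Gaussian given $H$. Their means are
$2\sqrt{Z_i}\,b_0/a_i$ and their covariance is
\begin{equation}
C_{ij}=\av{\delta\vt_i\,\overline{\delta\vt_j}}
=\frac4{a_i\bar a_j}\sum_{\text{collisions }k}\Theta_kO_{ik}O_{jk}.
\label{cov0}
\end{equation}
In particular, $C_{ii}\le4\Theta_{\max}(1-Z_i)/\omega_i$.

(ii) In the collinear cascade with constant $\Theta$ and no splittings, the
angles are jointly Gaussian given only the energies of the kept particles. Each
has mean $\vt_0$, and
\begin{equation}
\boxed{\;C_{ij}=4\Theta\Big(\frac{\delta_{ij}}{\omega_i}-\frac1E\Big).\;}
\label{cov}
\end{equation}
\end{theorem}

\begin{proof}
By scale invariance, the $\beta_k$ of the collisions in Lemma~\ref{lin} are
independent Gaussians with $\av{|\beta_k|^2}=\Theta_k$. Given $H$, the angle
$\vt_i=2b_i/a_i$ is an affine function of them. This proves (\ref{cov0}), and
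the bound on $C_{ii}$ follows from (\ref{orth}).

In case (ii), $a_i=\sqrt{\omega_i}$ and $Z_i=\omega_i/E$. The mean is then
$2b_0/\sqrt E=\vt_0$, and (\ref{orth}) turns (\ref{cov0}) into (\ref{cov}). This
law is the same for all histories with the given final energies. Averaging over
those histories leaves it unchanged.
\end{proof}

Equation (\ref{cov}) is the velocity covariance of a two-dimensional Maxwell gas
with masses $\omega_i$, temperature $2\Theta$ and fixed total momentum. The
transverse motion is thus in equilibrium after every collision, although the
energies are far from thermal. The cross section, the density and the path
length affect the angles only through the energies.

Two different descendants of the same primary satisfy
$\av{|\vt_i-\vt_j|^2}=4\Theta(1/\omega_i+1/\omega_j)$, which refers neither to
the jet axis nor to $E$. For $\vt_0=0$, a single descendant has
$\av{|p_\perp|^2}=4\Theta\omega(1-\omega/E)$. For small losses this is the
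Einstein relation $\av{|p_\perp|^2}=4\Theta\,(E-\omega)$.

\begin{corollary}\label{cor}
Under the conditions of Theorem~\ref{main}(ii), a primary on the axis gives, for
$r>0$,
\begin{equation}
\rho(r)=\int_{0<x<1}dx\;xD(x)\,\frac{2r}{v(x)}\,e^{-r^2/v(x)} .
\label{rho}
\end{equation}
At given energy fractions $x_i$, the angularity satisfies
\begin{equation}
\av g=\sqrt{\frac{\pi\Theta}{E}}\sum_i\sqrt{x_i(1-x_i)},
\label{girth}
\end{equation}
\begin{equation}
(4-\pi)\frac\Theta E\sum_ix_i(1-x_i)\;\le\;\mathrm{Var}\,g\;\le\;
(4-\pi)\frac\Theta E .
\label{var}
\end{equation}
\end{corollary}

\begin{proof}
The angle $\vt_i$ has density $G_{v_i}$ with $v_i=v(x_i)$. So $|\vt_i|$ has mean
$\sqrt{\pi v_i}/2$ and variance $(1-\pi/4)v_i$. This gives (\ref{rho}) and
(\ref{girth}).

For $i\ne j$ the correlation coefficient has modulus
$c_{ij}=r_T^2/\sqrt{v_iv_j}$. The standard formula for the moduli of correlated
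complex Gaussians \cite{middleton} is
\[
\av{|\vt_i||\vt_j|}=\frac\pi4\sqrt{v_iv_j}\;
{}_2F_1\big(-\tfrac12,-\tfrac12;1;c_{ij}^2\big).
\]
The hypergeometric series has nonnegative coefficients and equals $4/\pi$ at
argument 1. Hence $0\le{}_2F_1-1\le(4/\pi-1)c_{ij}^2$, and
\[
0\le\mathrm{Cov}(|\vt_i|,|\vt_j|)\le(1-\pi/4)\,r_T^2\,c_{ij}.
\]
The diagonal terms of $\mathrm{Var}\,g$ add up to the left side of (\ref{var}),
which proves the lower bound.

For the upper bound, write $x_ix_jc_{ij}=\sqrt{B_{ij}B_{ji}}$ with
$B_{ij}=x_i^2x_j/(1-x_i)$. The inequality of arithmetic and geometric means,
with $\sum_{j\ne i}x_j\le1-x_i$, gives
\[
\sum_{i\ne j}x_ix_jc_{ij}\le\sum_{i\ne j}B_{ij}\le\sum_ix_i^2 .
\]
Thus $\mathrm{Var}\,g\le(1-\pi/4)r_T^2\sum_ix_i\le(4-\pi)\Theta/E$.
\end{proof}

The upper bound in (\ref{var}) is attained by two fragments with $x_i=1/2$.

\subsection{General cross sections and a cooling medium}\label{general}

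Let $F$ be an observable that, at fixed energies, is a convex function of the
angles with at most polynomial growth. Examples are $g$ and the angularity about
the energy-weighted mean direction of the kept particles. Let $\av F$ be its
mean at given final energies. Let $\av F_{\Theta}$ be its mean in the Gaussian
law of Theorem~\ref{main}(ii) at the same energies.

\begin{theorem}\label{comp}
Consider the collinear cascade without splittings, with any $\Theta(\tau)$, any
opacity, and recoil ON or OFF.

(a) If $\Msq$ is nondecreasing in $s$ at fixed $z$, then
$\av F\ge\av F_{\Theta_{\min}}$.

(b) If $s^{-\nu}\Msq$ is nonincreasing in $s$ at fixed $z$, for some $\nu\ge0$,
then
\[
\av F\le\av F_{c_\nu^2\Theta_{\max}},\qquad
c_\nu=\frac{\Gamma(\nu+3/2)}{\Gamma(\nu+1)\,\Gamma(3/2)},
\]
and
$\av{|\vt_i-\vt_0|^2}\le4(1+\nu)\Theta_{\max}\,(1/\omega_i-1/E)$.

None of the constants can be improved.
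\end{theorem}

\begin{proof}
Condition on $H$. By Lemma~\ref{lin}, $F$ is a convex function of the
independent variables $\beta_k$, whose phases are uniform. We change their
distributions one at a time. Set $\beta_k=we^{i\psi}$, and let $\phi(w)$ be the
average of $F$ over $\psi$ and over the other $\beta$'s. The function $\phi$ is
convex and even on the real line, so it is nondecreasing for $w\ge0$.

The density of $w=|\beta_k|$ is proportional to
$w\,e^{-w^2/\Theta_k}\Msq(4\omega w^2,z_k)$, where $\omega$ is the energy of the
parent. If the ratio of two probability densities is nondecreasing, their
difference changes sign once, from $-$ to $+$. The first then gives the larger
mean to every nondecreasing function.

In case (a), the ratio of the density of $w$ to $w\,e^{-w^2/\Theta_{\min}}$ is
nondecreasing. Replacing $\beta_k$ by a Gaussian of variance $\Theta_{\min}$
therefore cannot increase the mean of $F$. After all replacements the angles
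have the law (\ref{cov}) with $\Theta=\Theta_{\min}$, by (\ref{orth}).

In case (b), the same argument shows that the mean of $\phi$ cannot decrease
when the density of $w$ is replaced by
$f_1\propto w^{2\nu+1}e^{-w^2/\Theta_{\max}}$. Applied to $w^2$, it gives
$\av{|\beta_k|^2}\le(1+\nu)\Theta_{\max}$. With (\ref{orth}) this proves the
bound on the second moment.

Next let $f_2\propto w\,e^{-w^2/(c_\nu^2\Theta_{\max})}$. The definition of
$c_\nu$ makes the means of $f_1$ and $f_2$ equal. For $\nu=0$ the two densities
coincide. For $\nu>0$ we have $c_\nu>1$, and we use the cut criterion of
\cite{kn}. The ratio $f_1/f_2$ rises from zero to a single maximum and falls
back to zero. So $f_1-f_2$ has the signs $-,+,-$, with two zeros $w_1<w_2$. Let
$\ell$ be the affine function that equals $\phi$ at $w_1$ and $w_2$. Convexity
gives $(\phi-\ell)(f_1-f_2)\le0$ everywhere, while $\int\ell\,(f_1-f_2)=0$.
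Hence $\int\phi f_1\le\int\phi f_2$. After all replacements the angles have the
law (\ref{cov}) with $\Theta=c_\nu^2\Theta_{\max}$.

The bounds depend on $H$ only through the final energies, so they survive the
average over histories. For sharpness take $\Theta$ constant. Scale-invariant
scattering gives equality in (a). In (b), take $\vt_0=0$, $F=g$, and a single
collision with $\Msq\propto s^\nu$. Then $g\propto|\beta_1|$ and $|\beta_1|$ has
density $f_1$, so both bounds are attained.
\end{proof}

For a primary on the axis, we obtain
\begin{equation}
\sqrt{\frac{\pi\Theta_{\min}}E}\;\le\;
\frac{\av g}{\int dx\,D(x)\sqrt{x(1-x)}}\;\le\;
c_\nu\sqrt{\frac{\pi\Theta_{\max}}E}.
\label{twosided}
\end{equation}
If the energy dependence of $d\sigma/dz=\Msq/16\pi s$ lies anywhere between
$1/s$ and a constant, (\ref{twosided}) holds with $c_1=3/2$. The Debye-screened
form $\Msq\propto s^2(1+z^2)/[(1-z)s+\mu^2]^2$ satisfies both hypotheses with
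$\nu=2$, so (\ref{twosided}) holds with $c_2=15/8$ for every screening mass.

\subsection{The peripheral excess with recoil ON and OFF}

We now let the primaries have an angular spread, with mean energy flow
$\varepsilon_0$. This is the pp reference. We take primaries of one species and
one energy $E$, since the flows of different classes simply add. Assume that
$\varepsilon_0$ is integrable, and that it is positive and twice continuously
differentiable near the point $\vt$ of observation. Define
\[
\mathcal R=\frac{\varepsilon(\vt)}{\varepsilon_0(\vt)},\qquad
K(v)=\frac{(G_v*\varepsilon_0)(\vt)-\varepsilon_0(\vt)}{v\,\varepsilon_0(\vt)},
\qquad K_*=\sup_{v>0}K(v).
\]
The function $K$ depends only on the pp profile.

\begin{theorem}\label{excess}
Assume the conditions of Theorem~\ref{main}(ii).

(a) With recoil ON,
\begin{equation}
\mathcal R-1=r_T^2\int dx\,(1-x)D(x)\,K(v(x))
=\frac\Theta E\,(\bar N-1)\,\frac{\nabla^2\varepsilon_0}{\varepsilon_0}
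+o\Big(\frac\Theta E\Big),
\label{on}
\end{equation}
where the last form is the limit $\Theta/E\to0$ at fixed $D$ and $\vt$.

(b) With recoil OFF,
\begin{equation}
\mathcal R-1=\int dx\,(1-x)D(x)\big[r_T^2K(v(x))-1\big]
\le(1-S)\,(r_T^2K_*-1).
\label{off}
\end{equation}
There exist a cross section and an opacity with $\mathcal R>1$ if and only if
$r_T^2K_*>1$.

(c) Suppose the pp profile is azimuthally symmetric, with
$\rho\propto r^{\delta-1}$ inside a cone and zero outside, where $0<\delta<2$.
At a radius $r$ inside the cone, $K_*\le(2+2.2/\delta)/r^2$. Recoil OFF then
gives no excess at any opacity for $r^2\ge(2+2.2/\delta)\,r_T^2$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives
$\varepsilon=\int dx\,xD(x)\,G_{v(x)}*\varepsilon_0$. Since
$x\,v(x)=r_T^2(1-x)$,
\[
\mathcal R=S+r_T^2\int dx\,(1-x)D(x)K(v(x)).
\]
As $v\to0$, Taylor's formula gives
$K(v)\to\nabla^2\varepsilon_0/4\varepsilon_0$, because the region away from
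$\vt$ contributes an exponentially small amount. Also
$0\le G_v*\varepsilon_0\le\|\varepsilon_0\|_1/\pi v$. Hence $K$ is bounded and
continuous on $v>0$.

With recoil ON, $S=1$ and $\int(1-x)D\,dx=\bar N-1$. Dominated convergence
gives (a).

With recoil OFF, $\bar N=1$, so $\int(1-x)D\,dx=1-S$. This gives (\ref{off}),
and excludes an excess when $r_T^2K_*\le1$. If $r_T^2K_*>1$, the bracket in
(\ref{off}) is positive on an interval of $x$. Choose $\Msq(z)$ supported in
that interval. The integral is then positive at first order in the opacity, and
the remainder is of second order because $K$ is bounded. This proves (b).

For (c) put $\gamma=1-\delta/2\in(0,1)$ and $y=r^2/v$. Extending
$\varepsilon_0\propto|\vt|^{-2\gamma}$ beyond the cone only increases $K$. Write
$|\vt|^{-2\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty dq\,q^{\gamma-1}
e^{-q|\vt|^2}$, convolve with $G_v$, and substitute $w=qr^2/(1+qv)$. For the
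extended profile this gives
\[
\frac{G_v*\varepsilon_0}{\varepsilon_0}=\frac1{\Gamma(\gamma)}
\int_0^ydw\;w^{\gamma-1}e^{-w}\,(1-w/y)^{-\gamma}.
\]
Since $(1-t)^{-\gamma}-1\le t(1-t)^{-\gamma}$ for $0\le t<1$,
\[
r^2K\le\frac1{\Gamma(\gamma)}\int_0^ydw\;w^{\gamma}e^{-w}\,(1-w/y)^{-\gamma}.
\]
The range $w<y/2$ contributes at most $2^\gamma\gamma\le2$. For $w>y/2$ we use
$\Gamma(\gamma)\ge1$ and $w^{\gamma+1}e^{-w}\le4/e^2$, so that
$w^\gamma e^{-w}\le8/(e^2y)$. This range contributes at most
$8/[e^2(1-\gamma)]=16/(e^2\delta)<2.2/\delta$.
\end{proof}

Where $\varepsilon_0\propto r^{-p}$, the leading term of (\ref{on}) is
\begin{equation}
\mathcal R-1\simeq p^2\,(\bar N-1)\,\frac{\Theta}{E\,r^2}>0 .
\end{equation}
In this limit, rescattering with recoil ON enhances every power-law periphery,
by an amount proportional to the mean number of collisions $\bar N-1$. In the
same limit recoil OFF gives $\mathcal R\to S<1$.

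The next bound needs no high-energy approximation.

\begin{theorem}\label{ceiling}
Let the scattering be scale invariant and the primary be on the axis. In either
cascade, with or without splittings,
\begin{equation}
\rho(r)\le\frac{32}{e^2}\,\frac{\Theta_{\max}\,\bar N}{E\,r^3}
\qquad\text{for all }r>0 .
\label{ceil}
\end{equation}
In the collinear cascade with only one particle kept,
$\av g\le\frac12\sqrt{\pi\Theta_{\max}/E}$. Both constants are optimal.
\end{theorem}

\begin{proof}
Fix $H$ and a kept particle, and let $V=C_{ii}$. If $V=0$ the particle stays on
the axis. Otherwise $\omega_i\le4\Theta_{\max}/V$ by Theorem~\ref{main}(i). Its
contribution to $E\rho(r)$ is
\[
\omega_i\,\frac{2r}V\,e^{-r^2/V}
\le\frac{8\Theta_{\max}}{r^3}\Big(\frac{r^2}V\Big)^2e^{-r^2/V}
\le\frac{32\,\Theta_{\max}}{e^2r^3}.
\]
Summing over particles and averaging over $H$ gives (\ref{ceil}). In the
collinear cascade $Z_i=x_i$, so the particle contributes at most
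$\sqrt{\pi\Theta_{\max}x_i(1-x_i)/E}$ to $\av g$. This is largest at $x_i=1/2$.

For optimality, take the collinear cascade with constant $\Theta$ and recoil
OFF. Concentrate $\Msq$ near $z=x$, choose $xE<\omega_0<E$, and let the opacity
grow. Exactly one collision then occurs. The choice $x=1/2$ saturates the bound
on $g$. The choice $v(x)=r^2/2$ gives the right side of (\ref{ceil}) multiplied
by $r^2/(r^2+2r_T^2)$, which tends to 1 as $r_T/r\to0$.
\end{proof}

With recoil OFF, elastic collisions add no particles. At a given number of
shower partons, no increase of the cross section or of the path length can lift
the periphery above (\ref{ceil}). With recoil ON, each collision adds one
particle.

\subsection{Two closed forms}

We keep the conditions of Corollary~\ref{cor}. Put $y=r^2/r_T^2$ and
$q=x/(1-x)$, so that the kernel in (\ref{rho}) is $(2r/r_T^2)\,q\,e^{-qy}$. Let
\[
J_m=\int_0^\infty\frac{e^{-qy}\,dq}{(1+q)^m}.
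\]
Then $J\equiv J_1=e^yE_1(y)$, with $E_1$ the exponential integral. Integration
by parts gives $J_2=1-yJ$ and $J_3=(1-yJ_2)/2$.

\paragraph{Rutherford scattering at first order in opacity.}
Let the collision probability be $\chi_R\,dz/(1-z)^2$. The measure $xD\,dx$ is
$\chi_R\,q\,dq/(1+q)$ for the projectile and $\chi_R\,dq/[q(1+q)]$ for the
recoil. At $r>0$ the forward cut can be removed, and
\begin{equation}
\rho_{\rm proj}=\frac{2\chi_Rr}{r_T^2}\Big(J-\frac1y+\frac1{y^2}\Big),\qquad
\rho_{\rm rec}=\frac{2\chi_Rr}{r_T^2}\,J .
\label{ruth}
\end{equation}
The recoil contribution exceeds that of the projectile exactly when $r>r_T$. At
large $r$, $\rho_{\rm rec}\simeq2\chi_R/r$ and
$\rho_{\rm proj}\simeq4\chi_Rr_T^4/r^5$.

\paragraph{Isotropic scattering to all orders.}
Let $\Msq$ be constant, and let $\chi$ be the opacity seen by the primary. By
(\ref{rate3}), a fragment scatters $1/x$ times as often as the primary, with $z$
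uniform. Above the threshold,
\[
\partial_\chi D(x)=-\frac{D(x)}x+m\int_x^1\frac{D(x')}{x'^2}\,dx',\qquad
D\big|_{\chi=0}=\delta(1-x).
\]
Here $m=1$ for recoil OFF, and $m=2$ for recoil ON with rescattering recoils.
This is a fragmentation equation of the type solved in \cite{mz}. Substitution
confirms the solutions
\[
D_{\rm OFF}=e^{-\chi}\big[\delta(1-x)+\chi\big],\qquad
D_{\rm ON}=e^{-\chi}\Big[\delta(1-x)+2\chi+\chi^2\,\frac{1-x}x\Big].
\]
We count only fragments above the threshold and let $\omega_0/E\to0$. Since
$x\,dx=q\,dq/(1+q)^3$, equation (\ref{rho}) gives
\begin{equation}
\rho_{\rm OFF}=\frac{2r}{r_T^2}\,e^{-\chi}\chi\,P,\qquad
\rho_{\rm ON}=\frac{2r}{r_T^2}\,e^{-\chi}\big(2\chi P+\chi^2Q\big),
\label{iso}
\end{equation}
where
\begin{align*}
P&=J_1-2J_2+J_3=\big(1+2y+\tfrac12y^2\big)J-\tfrac12(3+y),\\
Q&=J_2-J_3=\tfrac12(1+y)-\big(y+\tfrac12y^2\big)J .
\end{align*}
At large $y$, $P\simeq2/y^3$ and $Q\simeq1/y^2$. The tail is therefore $r^{-5}$
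with recoil OFF and $r^{-3}$ with recoil ON. From (\ref{girth}),
\begin{equation}
\av g_{\rm OFF}=\frac\pi8\sqrt{\frac{\pi\Theta}E}\;\chi e^{-\chi},\qquad
\av g_{\rm ON}=(2+3\chi)\,\av g_{\rm OFF}.
\label{isog}
\end{equation}
At $\chi=1$ this gives $\av g_{\rm ON}\approx0.72\sqrt{\pi\Theta/E}$. By
Theorem~\ref{ceiling}, no scale-invariant elastic cross section reaches this
value with recoil OFF at any opacity.

\subsection{Discussion}\label{discussion}

The angular scales found here lie in the range studied in \cite{saha}. For
$\Theta=0.3$ GeV and $E=20$--$40$ GeV, $r_T$ lies between 0.24 and 0.17. By
(\ref{ruth}), this is where the contribution omitted with recoil OFF overtakes
the one that is kept. For a hadron gas with $T=0.15$ GeV, flowing along the jet
with velocity 0.6, one has $\Theta=0.075$ GeV. A 2.5 GeV descendant of a 5 GeV
hadron then has a root mean square deflection of 0.24 by (\ref{cov}). By
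Theorem~\ref{comp}, it lies between 0.24 and 0.35 for any cross section between
$1/s$ and a constant. These estimates are close to the radius at which the two
generators of \cite{saha} separate. They suggest that this radius reflects
mainly the temperature and the constituent energies.

Theorem~\ref{main} gives the joint distribution of all angles. Observables that
involve a reconstructed axis, a cone cut or a jet-by-jet normalization are
therefore Gaussian integrals at given history. In the setting of
Corollary~\ref{cor}, a selection on energies alone, such as a leading-track cut,
only changes $D$. If all primaries lie inside the cone, dividing by the in-cone
energy instead of $E_J$ can only raise $\rho$, so an excess found in (\ref{on})
survives that normalization. Parts (b) and (c) of Theorem~\ref{excess} concern
the flow before such a normalization.

The theorems hold in the models of Section 2, and Theorems~\ref{main}(ii),
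\ref{comp} and \ref{excess} hold in their collinear version. The models omit
masses, resonances, quantum statistics, non-collinear radiation in the medium,
and hadronization, including the recombination used in EPOS-3. We have not
evaluated the bias from selecting on reconstructed jet momentum, which matters
for the narrowing of the core. The explicit condition of Theorem~\ref{excess}(c)
is not met for $r\le0.3$ at $\Theta=0.3$ GeV and $E\le40$ GeV; it applies to
harder constituents or larger radii. We therefore do not claim to reproduce the
curves of either generator, and we make no comparison with data.

Within these limits, the qualitative finding that hard--soft rescattering
broadens jets becomes a quantitative law. The energy spectrum and the
Doppler-shifted temperature determine the broadening through (\ref{cov}), and a
change of cross section can alter it only within the bounds of
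Theorem~\ref{comp}. Equations (\ref{cov}), (\ref{iso}) and (\ref{isog}) can also
serve as all-order benchmarks for the elastic sector of transport codes at high
energy.

\end{document}
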